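# A Short Proof of Optimal Partial Recovery for Top-$k$ Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gao and Zhang determined the error exponent of the maximum likelihood estimator (MLE) for top-$k$ ranking in the Bradley–Terry–Luce model. We give a short proof of their theorem under the original assumptions. It uses no leave-one-out estimator, no regularization and no gradient descent. One deterministic lemma on level sets replaces these tools, and it also yields the exponent of the spectral method. A counting argument then gives the matching lower bounds, without the condition $L\gtrsim(\log n)^8$ or the enlarged parameter space used before.

## 1 Introduction

Suppose that $n$ players meet in a sparse random schedule and we must name the $k$ strongest. Each pair is scheduled with probability $p$ and then plays $L$ games, whose outcomes follow the Bradley–Terry–Luce (BTL) model [1]. Both the MLE and the spectral method [12] recover the top-$k$ set with a sample size of optimal order [4]. Chen, Gao and Zhang [2] found the constants. Their main theorem, restated as Theorem 3.2 below, gives the exponent of the proportion of players misclassified by the MLE whenever $np/\log n\to\infty$. They also showed that this exponent is minimax optimal and that the spectral method has a worse one.

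The proof in [2] has several stages. A penalized MLE is studied through gradient descent and $n$ leave-one-out trajectories. The resulting bound is carried to the MLE through a constrained estimator. A second leave-one-out construction then supports a sequence of local approximations at each coordinate.

Later work offers other tools. The expansion in [6] uses a leave-two-out analysis and assumes $np\gg(\log n)^{3/2}$. Chaining over level sets of the error, developed in [14, 9, 8], avoids leave-one-out estimators. Yang and Ma [17] apply it to both methods on general graphs, with an $\ell_\infty$ bound that loses a factor $\log n$ in our setting. Linearization through the graph Laplacian is used in [3, 16] and by Han, Luo and Xu [7], who bound the remainder after one Newton step by $O((\log n)^2/(npL))$. On the sparsest graphs, the bounds of [17] and [7] exceed the gap that has to be detected.

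Our proof combines these last two ideas with a barrier, in the spirit of the comparison principle for elliptic equations. We chain the *remainder* of the Newton step, after absorbing each player's own quadratic error into the barrier. Each link of the chain then costs only $O(1/(npL))$. We also keep the sizes of all the level sets, because the loss only counts players.

Section 2 fixes the setting, and Sections 3–5 state the results. The main theorem is proved in Section 6, with two routine lemmas deferred to Section 9. Sections 7 and 8 treat the spectral method and the lower bounds, and the main theorem does not depend on them. No result of [2] is assumed. We do not revisit the local rates in [2, Section 7].

Throughout, $c,C>0$ and the constants in $O(\cdot)$ depend only on the bound $c_1$ on the dynamic range, and may change between occurrences. We write $\|\cdot\|$ for the Euclidean or operator norm and $\mathbf 1$ for the all-ones vector. For an array $m$, put $m(T,T')=\sum_{i\in T,j\in T'}m_{ij}$.

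## 2 Models and Methods

**The BTL Model.** Let $\psi(t)=1/(1+e^{-t})$, $1\le k\le n/2$ and $0<\Delta\le\kappa\le c_1$. The sorted skill vector $\theta^*$ belongs to
$$\Theta(k,\Delta,\kappa)=\{\theta:\theta_1\ge\dots\ge\theta_n,\ \theta_k-\theta_{k+1}\ge\Delta,\ \theta_1-\theta_n\le\kappa\}.$$
The ranks form an unknown permutation $r^*$. We observe a graph $A\sim\mathcal G(n,p)$ and $L$ independent games on each edge. Player $i$ beats $j$ with probability $\psi(\theta^*_{r^*_i}-\theta^*_{r^*_j})$, and $\bar y_{ij}=1-\bar y_{ji}$ is the fraction of their games won by $i$.

**Loss Function.** The normalized Hamming loss is
$$\mathsf H_k(\hat r,r^*)=\tfrac1k\#\{i:r_i^*\le k<\hat r_i\}=\tfrac1k\#\{i:\hat r_i\le k<r_i^*\}.$$

**MLE and Spectral Method.** The MLE $\hat\theta$ minimizes
$$\ell_n(\theta)=\sum_{i<j}A_{ij}\log(e^{\theta_i}+e^{\theta_j})-\sum_i\theta_i\sum_jA_{ij}\bar y_{ij}$$
subject to $\mathbf 1^T\theta=0$. The spectral estimator $\hat\pi$ is the stationary law of the chain that moves from $i$ to $j\ne i$ with probability $A_{ij}\bar y_{ji}/(2np)$. Each method ranks the players by sorting its estimate, with ties broken arbitrarily.

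**The Error Rate.** Put $\lambda=\log\frac{n-k}{k}$ and
$$R(S)=\exp\Big(-\frac12\Big(\frac{\sqrt S}2-\frac{\lambda}{\sqrt S}\Big)_+^2\Big),\qquad S_*=2\big(\sqrt{\log k}+\sqrt{\log(n-k)}\big)^2 .$$
Then $2\lambda\le S_*\le8\log n$ and $S_*\to\infty$. The function $s/2-\lambda/s$ has slope at least $1/2$ and equals $\sqrt{2\log k}$ at $s=\sqrt{S_*}$. Hence
$$kR(S_*)=1,\qquad kR(S)\le e^{-(\sqrt S-\sqrt{S_*})^2/8}\quad(S\ge S_*).\tag{1}$$

## 3 Results for the MLE

All upper bounds hold uniformly over $r^*$ and $\theta^*\in\Theta(k,\Delta,\kappa)$. The theorems of this section carry the same numbers as in [2]. The first needs no gap and also holds for $\Delta=0$.

**Theorem 3.1.** *Let $np\ge c_0\log n$ with $c_0=c_0(c_1)$ large, and let $\mathbf 1^T\theta^*=0$. With probability $1-O(n^{-10})$, the MLE exists, is unique, and satisfies*
$$\sum_i(\hat\theta_i-\theta^*_{r_i^*})^2\le\frac C{pL},\qquad\max_i(\hat\theta_i-\theta^*_{r_i^*})^2\le\frac{C\log n}{npL}.$$

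The main theorem involves the effective variance and the signal to noise ratio
$$V(\kappa)=\max_{\substack{\kappa_1,\kappa_2\ge0\\ \kappa_1+\kappa_2\le\kappa}}\frac n{k\psi'(\kappa_1)+(n-k)\psi'(\kappa_2)},\qquad\mathsf{SNR}=\frac{npL\Delta^2}{V(\kappa)}.$$

**Theorem 3.2.** *Let $np/\log n\to\infty$. For some $\delta=o(1)$, the MLE ranking satisfies*
$$\mathsf H_k(\hat r,r^*)\le5R\big((1-\delta)\mathsf{SNR}\big)$$
*with probability $1-o(1)$.*

Since $k\mathsf H_k$ is an integer, (1) gives the following consequence.

**Theorem 3.3.** *Let $np/\log n\to\infty$ and $\mathsf{SNR}>(1+\epsilon)S_*$ for a fixed $\epsilon>0$. Then the MLE ranking has $\mathsf H_k(\hat r,r^*)=0$ with probability $1-o(1)$.*

## 4 Results for the Spectral Method

The corresponding quantities for the spectral method are
$$\overline V(\kappa)=\max_{\substack{\kappa_1,\kappa_2\ge0\\ \kappa_1+\kappa_2\le\kappa}}\frac{n\,(ke^{\kappa_1}+(n-k)e^{-\kappa_2})}{(k\psi(\kappa_1)+(n-k)\psi(-\kappa_2))^2},\qquad\overline{\mathsf{SNR}}=\frac{npL\Delta^2}{\overline V(\kappa)}.$$
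They agree with the definitions in [2] because $\psi'(t)(1+e^t)^2=e^t$. The next two theorems correspond to [2, Theorems 4.1–4.3].

**Theorem 4.1.** *Theorems 3.2 and 3.3 hold for the spectral ranking with $\overline{\mathsf{SNR}}$ in place of $\mathsf{SNR}$.*

**Theorem 4.2.** *Let $np/\log n\to\infty$, and let $S\to\infty$ satisfy $\overline{\mathsf{SNR}}\le S\le(1-\epsilon)S_*$ for a fixed $\epsilon>0$. For some $\delta=o(1)$, the spectral ranking satisfies*
$$\sup_{r^*,\,\theta^*\in\Theta(k,\Delta,\kappa)}\mathbb P\Big(\mathsf H_k(\hat r,r^*)\ge\tfrac14R((1+\delta)S)\Big)\to1.$$

Since $\psi(t)^2=e^t\psi'(t)$, Cauchy–Schwarz gives $(\sum_j\psi(t_j))^2\le\sum_je^{t_j}\sum_j\psi'(t_j)$, strictly unless all $t_j$ are equal. Applying this at a maximizer for $V(\kappa)$ shows, as in [2], that $\overline V(\kappa)>V(\kappa)$ for $\kappa>0$.

## 5 Minimax Lower Bound

**Theorem 5.1.** *Let $np/\log n\to\infty$, and let $S\to\infty$ satisfy $\mathsf{SNR}\le S\le(1-\epsilon)S_*$ for a fixed $\epsilon>0$. For some $\delta=o(1)$,*
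$$\inf_{\hat r}\ \sup_{r^*,\,\theta^*\in\Theta(k,\Delta,\kappa)}\mathbb P\Big(\mathsf H_k(\hat r,r^*)\ge\tfrac14R((1+\delta)S)\Big)\to1.$$

The choice $S=(1-\epsilon)S_*$ shows that exact recovery is impossible below the threshold. This is [2, Theorem 3.4] without its assumption $L\gtrsim(\log n)^8$. If $\mathsf{SNR}\to\infty$, the choice $S=\mathsf{SNR}$ gives the partial recovery bound of [2, Theorem 6.1], now on $\Theta(k,\Delta,\kappa)$ itself.

If $\mathsf{SNR}$ is bounded, $S$ may diverge arbitrarily slowly. The minimax risk then stays above a positive constant, which depends on the bound on $\mathsf{SNR}$. The same choices of $S$ apply to Theorem 4.2.

## 6 Analysis of the MLE

Relabel the players so that $r_i^*=i$. Write $\theta=\theta^*$, $\psi_{ij}=\psi(\theta_i-\theta_j)$ and $\psi'_{ij}=\psi'(\theta_i-\theta_j)$. We assume $np\ge c_0\log n$ and set
$$d=np,\qquad\sigma=(npL)^{-1/2},\qquad\gamma=\sqrt{(\log n)/d}.$$
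Note that $\sigma\sqrt{\log n}\le\gamma$.

### 6.1 Overview of the Techniques

Let $a_{ij}=a_{ji}\in[c,C]$ be deterministic weights. For the MLE they all equal one, and other values appear only for the spectral method. Define
$$\xi_{ij}=A_{ij}(\bar y_{ij}-\psi_{ij})=-\xi_{ji},\qquad b_i=\sum_ja_{ij}\xi_{ij},\qquad h_{ij}=A_{ij}a_{ij}\psi'_{ij}.$$
Let $H$ be the Laplacian $(Hx)_i=\sum_jh_{ij}(x_i-x_j)$, with pseudoinverse $H^\dagger$. The Newton step from the truth and its diagonal approximation are
$$v=H^\dagger b,\qquad z_i=b_i/H_{ii}.$$
Both are linear in the noise and have coordinates of size $\sigma$. We show that the nonlinear part of the error has an exponential tail on the much smaller scale $\sigma^2$.

**Proposition 6.1.** *On an event $\mathcal E$ of probability $1-O(n^{-10})$, the MLE exists and is unique, and some translate $u$ of $\hat\theta-\theta$ along $\mathbf 1$ satisfies $\|u\|\le C\sigma\sqrt n$ and $\|u\|_\infty\le C\sigma\sqrt{\log n}$. Moreover, for all $t\ge0$,*
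$$\sum_i\mathbb P\big(|u_i-z_i|>C\gamma\sigma+t,\ \mathcal E\big)\le Cne^{-ct/\sigma^2}.\tag{2}$$

Given this proposition, the main theorem reduces to Bernstein's inequality for $z_i$.

### 6.2 Some Technical Lemmas

The first two lemmas are standard facts, proved in Section 9.

**Lemma 6.1.** *With probability $1-O(n^{-10})$, all degrees are at most $2d$, we have $x^THx\ge cd\|x\|^2$ for $x\perp\mathbf 1$, and*
$$A(T,T^c)\ge\tfrac d4(|T|\wedge|T^c|),\qquad\sum_jA_{ij}a_{ij}^l\psi'_{ij}=(1+O(\gamma))\,p\sum_{j=1}^na_{ij}^l\psi'_{ij}$$
*for all $T\subset[n]$, $i\in[n]$ and $l\in\{1,2\}$.*

From now on we condition on such a graph, and all estimates are uniform in it. Since $\mathbf 1^Tb=0$, we have $Hv=b$.

**Lemma 6.2.**

1. *For each $T\subset[n]$ and $x\ge0$, we have $\mathbb P\big(\sum_{j\in T}v_j^2>C\sigma^2(|T|+x)\big)\le e^{-x}$.*
2. *With probability $1-O(n^{-10})$, we have $\|v-z\|_\infty\le C\gamma\sigma$.*
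3. *For fixed $T$ and $t$, the count $N=\#\{i\in T:z_i\ge t\}$ satisfies $\operatorname{Var}N\le\mathbb EN$. The same holds for $-z$.*

The third lemma is the core of the proof. It compares an exact root $u$ of a monotone system with an approximate root $v$, and it requires no prior bound on $u$.

**Lemma 6.3.** *Let $\alpha,\beta,\omega>0$. For $i\ne j$, let $J_{ij}(s,t)=-J_{ji}(t,s)$ be smooth on $\mathbb R^2$, nondecreasing in $s$ and nonincreasing in $t$. Suppose there are $m_{ij}\ge0$ with*
$$m_{ij}\le-\partial_tJ_{ij}\le\beta A_{ij}\ \text{ on }[-1,1]^2,\qquad m(T,T^c)\ge\alpha d\,(|T|\wedge|T^c|)\ \text{ for all }T.$$
*Put $F_i(x)=\sum_{j\ne i}J_{ij}(x_i,x_j)$. Let $u,v\in\mathbb R^n$ be such that $F(u+t\mathbf 1)=0$ for all $t$ and zero is a median of $u-v$. Let $\zeta_i\ge0$ satisfy, for all $i$,*
$$|F_i(v)|\le\alpha d\,\zeta_i,\qquad\beta\sum_jA_{ij}\zeta_j\le\tfrac12\alpha d\,\omega,\qquad|v_i|+\zeta_i+\omega\le1.$$
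*Then, for every integer $l\ge0$,*
$$\#\{i:|u_i-v_i|>\zeta_i+l\omega\}\le n\big(1+\tfrac{\alpha}{4\beta}\big)^{-l}.$$

*Proof.* Consider the barrier $g=v+\zeta$. By antisymmetry, $\partial_sJ_{ij}\ge m_{ji}$ on $[-1,1]^2$. The cut condition gives $\sum_jm_{ji}\ge\alpha d$. Therefore
$$F_i(g)\ge F_i(v)+\alpha d\,\zeta_i-\beta\sum_jA_{ij}\zeta_j\ge-\tfrac12\alpha d\,\omega.$$

Let $T_l=\{i:u_i-g_i>l\omega\}$, so that $|T_0|\le n/2$. Fix $l\ge1$ and put $x=u-l\omega\mathbf 1$. Then $x>g$ on $T_l$, $x\le g$ outside $T_l$, and $x\le g-\omega\mathbf 1$ outside $T_{l-1}$. When $F_i$ is summed over $T_l$, the pairs inside $T_l$ cancel. By monotonicity,
$$0=\sum_{i\in T_l,\,j\notin T_l}J_{ij}(x_i,x_j)\ge\sum_{i\in T_l}F_i(g)+\omega\,m(T_l,T_{l-1}^c).$$
Thus $m(T_l,T_{l-1}^c)\le\frac12\alpha d|T_l|$, whereas $m(T_l,T_l^c)\ge\alpha d|T_l|$. Subtracting gives
$$\tfrac12\alpha d|T_l|\le m(T_l,T_{l-1}\setminus T_l)\le2\beta d\,(|T_{l-1}|-|T_l|).$$
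Hence $|T_l|\le\frac n2(1+\frac\alpha{4\beta})^{-l}$. For the other tail, apply this to $-u$, $-v$ and $-J_{ij}(-s,-t)$. ∎

### 6.3 Proof of Proposition 6.1

Put $\rho_i=v_i^2+\sigma^2$. By Lemma 6.2, for every $T$ and $x\ge0$,
$$\mathbb P\Big(\sum_{j\in T}\rho_j>C\sigma^2(|T|+x)\Big)\le Ce^{-x}.\tag{3}$$
Take $x=11\log n$, and let $T$ range over the singletons, the neighborhoods in $A$, and $[n]$. This gives an event $\mathcal E$ of probability $1-O(n^{-10})$ on which
$$\max_i\rho_i\le C\sigma^2\log n,\quad\max_i\sum_jA_{ij}\rho_j\le Cd\sigma^2,\quad\sum_i\rho_i\le Cn\sigma^2,\quad\|v-z\|_\infty\le C\gamma\sigma.\tag{4}$$
We work on $\mathcal E$. For large $c_0$, we have $\|v\|_\infty\le C\gamma<1/2$.

Define $\tilde y_{ij}=\psi_{ij}+\psi'_{ij}(v_i-v_j)=1-\tilde y_{ji}$. The equation $Hv=b$ says that $\sum_jA_{ij}\tilde y_{ij}=\sum_jA_{ij}\bar y_{ij}$. So $\ell_n$ is unchanged when $\bar y$ is replaced by $\tilde y$. Since $\psi'=\psi(1-\psi)$, all $\tilde y_{ij}$ lie in $(0,1)$. After the replacement, each edge contributes a nonnegative, strictly convex and coercive function of the difference of its two coordinates. The graph is connected, so the MLE exists and is unique.

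We apply Lemma 6.3 with
$$J_{ij}(s,t)=A_{ij}\big(\psi(\theta_i-\theta_j+s-t)-\tilde y_{ij}\big),\qquad m_{ij}=\psi'(c_1+2)A_{ij},$$
and with $\alpha=\psi'(c_1+2)/4$ and $\beta=1/4$. Here $F(x)=\nabla\ell_n(\theta+x)$. Let $u$ be a translate of $\hat\theta-\theta$ for which $u-v$ has median zero. Taylor's formula and (4) give
$$|F_i(v)|\le\sum_jA_{ij}(v_i^2+v_j^2)\le Cd\rho_i.$$
By (4), the remaining hypotheses hold with $\zeta=C\rho$ and $\omega=C'\sigma^2$ for large $c_0$. We obtain
$$\#\{i:|u_i-v_i|>C\rho_i+t\}\le Cne^{-ct/\sigma^2}\qquad\text{for all }t\ge0.\tag{5}$$

For $t=C\sigma^2\log n$ the set in (5) is empty, which bounds $\|u\|_\infty$. Integrating (5) against $2t\,dt$ gives $\|u-v\|^2\le C\|\rho\|^2+Cn\sigma^4\le Cn\sigma^2$, which bounds $\|u\|$. Finally, (3) gives $\mathbb P(C\rho_i>t/2)\le Ce^{-ct/\sigma^2}$. Together with (5) at $t/2$ and the last bound in (4), this proves (2). ∎

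### 6.4 Proofs of Theorem 3.1 and Theorem 3.2

Theorem 3.1 follows from Proposition 6.1, since centering $u$ does not increase $\|u\|$ and at most doubles $\|u\|_\infty$.

Now let $\gamma\to0$ and put $\nu=\sigma\sqrt{V(\kappa)}\asymp\sigma$. We record two facts. First, with $U(t)=n/\sum_j\psi'(t-\theta_j)$,
$$\operatorname{Var}z_i=(1+O(\gamma))\sigma^2U(\theta_i),\qquad|(\log U)'|\le1,\qquad U\le V(\kappa)\ \text{ on }[\theta_{k+1},\theta_k].\tag{6}$$
The first claim follows from $\operatorname{Var}z_i=1/(LH_{ii})$ and Lemma 6.1, and the second from $|\psi''|\le\psi'$. For the third, take $\kappa_1=\theta_1-t$ and $\kappa_2=t-\theta_n$, and use that $\psi'$ decreases away from zero.

Second, let $1\le s\le3\sqrt{\log n}$ and $\varepsilon\ge\sqrt\gamma$. Call player $i$ *exceptional* if $|u_i-z_i|>\varepsilon s\nu$. Since $s\sigma\le3\gamma$, inequality (2) with $t=\varepsilon s\nu/2$ bounds the expected number of such players on $\mathcal E$ by $Cne^{-cs^2/\sqrt\gamma}$. By Markov's inequality, with probability $1-o(1)$,
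$$\#\{\text{exceptional players}\}\le\tfrac1{20}\,ne^{-s^2/2}.\tag{7}$$

*Proof of Theorem 3.2.* Set
$$s=\Delta/\nu=\sqrt{\mathsf{SNR}},\qquad\varepsilon=\sqrt\gamma+(\log n)^{-1/4},\qquad s_1=(1-6\varepsilon)s,\qquad1-\delta=(1-6\varepsilon)^2.$$
We may assume $s\ge1$ and $s_1^2\ge2\lambda$, as otherwise the claimed bound exceeds one. We may also assume $s\le3\sqrt{\log n}$. Indeed, decreasing $\Delta$ enlarges the parameter space, and at $s=3\sqrt{\log n}$ the bound already forces $\mathsf H_k=0$ by (1).

Put $x=s_1/2-\lambda/s_1$ and $y=s_1-x$. Since $y^2-x^2=2\lambda$,
$$\mu:=kR(s_1^2)=ke^{-x^2/2}=(n-k)e^{-y^2/2}\ge\tfrac12ne^{-s^2/2}.\tag{8}$$
Following [2], we compare sorting with thresholding. Let $\tau=\theta_k-(x+3\varepsilon s)\nu$, so that $\tau-\theta_{k+1}\ge(y+3\varepsilon s)\nu$. Match the missed top players one-to-one with the wrongly selected players. Each matched pair is sorted in the wrong order, so one of its members is on the wrong side of $\tau$. Hence
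$$k\mathsf H_k\le\#\{i\le k:\theta_i+u_i\le\tau\}+\#\{i>k:\theta_i+u_i\ge\tau\}.\tag{9}$$

On $\mathcal E$ we have $\|u\|_\infty\le C\gamma$. So every nonexceptional player in the first set of (9) is counted by
$$N=\#\{i\le k:\ \theta_i-\tau\le C\gamma,\ \ z_i\le-(x+2\varepsilon s)\nu\}.$$
When $0\le\theta_i-\tau\le C\gamma$, (6) gives $\operatorname{Var}z_i\le(1+C\gamma)\nu^2$. Also, $z_i$ is a sum of independent centered terms, one for each game, each bounded by $C\sigma^2$. As $s\sigma\le3\gamma=o(\varepsilon)$, Bernstein's inequality yields
$$\mathbb EN\le k\exp\Big(-\frac{(x+2\varepsilon s)^2}{2(1+C\gamma)}\Big)\le ke^{-(x+\varepsilon s)^2/2}\le\mu e^{-\varepsilon^2s^2/2}.$$
If $s^2\ge\log n$, Markov's inequality gives $\mathbb P(N>2\mu)\le e^{-\sqrt{\log n}/2}$. If $s^2<\log n$, Chebyshev's inequality with Lemma 6.2 and (8) gives $\mathbb P(N>2\mu)\le1/\mu\le2/\sqrt n$.

The second set in (9) is handled identically, with $(n-k,y)$ in place of $(k,x)$. By (7) and (8), there are at most $\mu/10$ exceptional players. Thus $k\mathsf H_k\le5\mu$ with probability $1-o(1)$. ∎

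## 7 Analysis of the Spectral Method

Put $w_i=e^{\theta_i-\theta_n}$ and take $a_{ij}=w_i+w_j$, so that $h_{ij}=A_{ij}w_iw_j/(w_i+w_j)$. We establish Proposition 6.1 for $\hat\theta=\log\hat\pi$, and (6) with $\overline V$ in place of $V$. Section 6.4 then applies with $\nu=\sigma\overline V(\kappa)^{1/2}$ and proves Theorem 4.1.

**The expansion.** Define
$$q_{ij}=A_{ij}\bar y_{ji}w_i=h_{ij}-w_i\xi_{ij},\qquad J_{ij}(s,t)=q_{ij}e^s-q_{ji}e^t.$$
Then $F(x)=0$ says exactly that $(w_ie^{x_i})_i$ is an invariant measure of the chain. Put
$$f_i=\sum_j\xi_{ij}(w_iv_i+w_jv_j),\qquad\rho_i=v_i^2+|f_i|/d.$$
We check below that this $\rho$ satisfies (3). Granting that, work on the event (4).

For every $T$, we have $q(T^c,T)+q(T,T^c)\ge A(T,T^c)$ and
$$|q(T^c,T)-q(T,T^c)|=\Big|\sum_{i\in T}b_i\Big|=\Big|\sum_{i\in T,\,j\notin T}h_{ij}(v_i-v_j)\Big|\le C\gamma A(T,T^c).$$
So both flows are at least $A(T,T^c)/4$. Hence the chain is irreducible, and $m_{ij}=q_{ji}/e$ satisfies the conditions of Lemma 6.3 with $\alpha=1/(16e)$ and $\beta=e^{c_1+1}$.

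For $\tilde v_i=\log(1+v_i)$, direct substitution gives $F_i(\tilde v)=(Hv)_i-b_i-f_i=-f_i$. Apply Lemma 6.3 to $\tilde v$ and a suitable translate $u$ of $\log\hat\pi-\theta$, with $\zeta=C\rho$ and $\omega=C'\sigma^2$. Since $|\tilde v_i-v_i|\le\rho_i$, we obtain (5). The last paragraph of Section 6.3 is unchanged.

**Proof of (3).** We use the Hanson–Wright inequality [13]. If $X$ has independent centered coordinates with sub-Gaussian norms $O(1)$, then for any matrix $M$,
$$\mathbb P\big(|X^TMX-\mathbb EX^TMX|>C(\|M\|_F\sqrt x+\|M\|x)\big)\le2e^{-x}.$$
View $\xi$ as a vector indexed by the edges $i<j$, and write $b=D\xi$. Let $\chi$ have entries $\pm1$ on $T$ and zero elsewhere. Then
$$\sum_i\chi_if_i=\xi^TM\xi,\qquad M=BH^\dagger D,\qquad(Bx)_{ij}=(\chi_i-\chi_j)(w_ix_i+w_jx_j).$$
Each row of $B$ and each column of $D$ has at most two nonzero entries, both bounded. The degree bound gives $\|B\|,\|D\|\le C\sqrt d$, and it shows that $B$ has at most $2d|T|$ nonzero rows. Since $\|H^\dagger\|\le C/d$,
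$$\|M\|\le C,\qquad\|M\|_F^2\le C|T|,\qquad\sum_e|M_{ee}|\le C|T|.$$
Take $X=\sqrt L\,\xi$, replace $x$ by $x+|T|$, and sum over the $2^{|T|}$ choices of $\chi$. With probability at least $1-2e^{-x}$, we get $\sum_{i\in T}|f_i|\le C(|T|+x)/L$. Together with Lemma 6.2, this proves (3).

**The variance.** Lemma 6.1 and differentiation give the first two claims of (6) with
$$U(t)=\frac{n\sum_je^{\theta_j-t}}{(\sum_j\psi(\theta_j-t))^2}.$$
For the third, fix $t\in[\theta_{k+1},\theta_k]$. Put $X_j=e^{\theta_j-t}$, $X_-=X_n$ and $X_+=X_1$. Let $G$ interpolate $X/(1+X)$ linearly between the knots $X_-,1,X_+$. By concavity,
$$U(t)\le\frac{n\sum_jX_j}{(\sum_jG(X_j))^2}.$$
With the knots held fixed, the logarithmic derivative of the right side in $X_i$ is $1/\sum_jX_j-2G'(X_i)/\sum_jG(X_j)$. Now $2G'=1/(1+X_-)$ to the left of $1$ and $2G'=1/(1+X_+)$ to the right. Checking at the knots also gives
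$$\frac X{1+X_+}\le G(X)\le\frac X{1+X_-}.$$
So the derivative is nonnegative for $X_i>1$ and nonpositive for $X_i<1$. Moving the top $k$ coordinates to $X_+$ and the others to $X_-$ shows that $U(t)\le\overline V(\kappa)$. ∎

## 8 Proofs of Lower Bounds

### 8.1 A Common Construction

For Theorem 5.1, let $W=V(\kappa)$ and use the MLE weights. For Theorem 4.2, let $W=\overline V(\kappa)$ and use the spectral weights. Set
$$\nu=\sigma\sqrt W,\quad\varepsilon=\sqrt\gamma+S^{-1/4},\quad1+\delta=(1+6\varepsilon)^2,\quad s^2=\max\{(1+\delta)S,\,2\lambda\}.$$
Then $s\to\infty$. For large $n$, we have $s^2\le S_*$, $\varepsilon^2\ge1/s$ and $\Delta\le(1-5\varepsilon)s\nu=O(\gamma)$. Put $x=s/2-\lambda/s$ and $y=s-x$. Then (8) holds with $s_1=s$, and $\mu=kR((1+\delta)S)\ge1$ by (1).

We adapt the four-level vector of [2]. Let $(\kappa_1,\kappa_2)$ attain $W$, and let $n_0=\lceil\varepsilon^2n\rceil$. Let $I_1$ consist of the last $k\wedge n_0$ top players and $I_2$ of the first $n_0$ bottom players. Define $\theta$ to be $0$ on $I_1$ and $-\Delta$ on $I_2$. Give the other top players the value $(\kappa_1-\Delta)_+$ and the other bottom players the value $-(\kappa_2\vee\Delta)$. Then $\theta\in\Theta(k,\Delta,\kappa)$, and (6) gives $\operatorname{Var}z_i=(1+O(\varepsilon^2))\nu^2$ on $I_1\cup I_2$.

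**Lemma 8.1.** *With probability $1-o(1)$, the sets*
$$\mathcal A=\{i\in I_1:z_i\le-(x-\varepsilon s)\nu\},\qquad\mathcal B=\{j\in I_2:z_j\ge(y-\varepsilon s)\nu\}$$
*satisfy $|\mathcal A|\ge\mu/2$ and $|\mathcal B|\ge s\mu$.*

*Proof.* We use the following form of the Cramér–Feller theorem [5], in which the constants are absolute. If $Z$ has variance one and is a sum of independent centered variables bounded by $M$, then
$$\mathbb P(Z\ge t)\ge\frac c{1+t}\,e^{-t^2/2-CMt^3}\qquad\text{whenever }t\ge0\text{ and }(1+t)M\le c.$$
For the standardized $z_i$, we have $M=O(\sigma)$ and $Ms=O(\varepsilon^2)$. So for $i\in I_1\cup I_2$ and $\varepsilon s/2\le t\le s$,
$$\mathbb P\big(\pm z_i\ge(t-\varepsilon s/2)\nu\big)\ge\frac cs\,e^{-(t-\varepsilon s/4)^2/2}\ge\frac cs\,e^{s/32}e^{-t^2/2}.$$
Taking $t=y$ gives $\mathbb E|\mathcal B|\ge cs^{-2}e^{s/32}\mu\ge2s\mu$. Lemma 6.2 and Chebyshev's inequality prove the claim for $\mathcal B$. If $x\ge\varepsilon s/2$, the same argument applies to $\mathcal A$, since $|I_1|\ge\varepsilon^2k$.

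If $x<\varepsilon s/2$, then $\lambda\ge s^2/4$. Hence $k\le ne^{-s^2/4}\le n_0$ and $I_1=[k]$. Each top player lies outside $\mathcal A$ with probability at most $\mathbb P(z_i>\varepsilon s\nu/2)=O(1/s)$. By Markov's inequality, $|\mathcal A|\ge k/2\ge\mu/2$ with probability $1-o(1)$. ∎

### 8.2 Proof of Theorem 4.2

By (7) and Lemma 8.1, with probability $1-o(1)$ each of $\mathcal A$ and $\mathcal B$ contains at least $\mu/4$ nonexceptional players. For any such $i\in\mathcal A$ and $j\in\mathcal B$,
$$\log\hat\pi_j-\log\hat\pi_i\ge-\Delta+(1-4\varepsilon)s\nu>0.$$
So either all these $i$ are missed or all these $j$ are selected. In both cases $k\mathsf H_k\ge\mu/4$. ∎

### 8.3 Proof of Theorem 5.1

Let $\theta'$ be obtained from $\theta$ by exchanging the skills of some $i\in\mathcal A$ and $j\in\mathcal B$. Recall that $\nabla\ell_n(\theta)=-b$ and $b_i=H_{ii}z_i$. Both $H_{ii}$ and $H_{jj}$ equal $(1+O(\varepsilon^2))d/W$. Taylor's formula and $|\psi''|\le\psi'$ give
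$$\ell_n(\theta')-\ell_n(\theta)\le-\Delta(b_j-b_i)+\tfrac12\Delta^2e^{2\Delta}(H_{ii}+H_{jj}+2h_{ij})\le\frac{d\Delta s\nu}W\big(-3\varepsilon+O(\varepsilon^2)\big)\le0.$$

Keep $\theta^*=\theta$, draw $r^*$ uniformly, and let $\Pi$ be its posterior given the graph and the games. Call a permutation $r$ *ambiguous* if it has a set of at least $\mu/2$ top players and a set of at least $s\mu$ bottom players such that no exchange between the two sets decreases $\Pi$. By the last display, Lemma 8.1 and relabeling, $r^*$ is ambiguous with probability $1-o(1)$.

We finish with a switching count, a standard device in combinatorial enumeration. Fix the data and any estimate $\hat r$. Put $K=\lceil\mu/4\rceil\le\mu$, and let $\mathcal R$ be the set of ambiguous $r$ with $k\mathsf H_k(\hat r,r)<\mu/4$.

For $r\in\mathcal R$, the estimate selects at least $K$ players of the first set and rejects at least $(s-1)K$ players of the second. Exchanging one of each gives a permutation $r'$ with $\Pi(r')\ge\Pi(r)$ and $k\mathsf H_k(\hat r,r')\le K$. Both exchanged players are misclassified under $r'$, so each $r'$ arises in at most $K^2$ ways. Therefore
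$$(s-1)K^2\,\Pi(\mathcal R)\le K^2.$$
Averaging over the data gives $\mathbb P(k\mathsf H_k(\hat r,r^*)<\mu/4)\le1/(s-1)+o(1)$, uniformly in $\hat r$. ∎

## 9 Proofs of Technical Lemmas

*Proof of Lemma 6.1.* The bounds on the degrees and weighted degrees follow from Bernstein's inequality and a union bound. On $\mathbf 1^\perp$, the Laplacian of $A$ is a sum of independent positive semidefinite matrices of norm at most $2$, and its mean is $d$ times the identity. For such a sum, the matrix Chernoff inequality [15] gives $\mathbb P(\lambda_{\min}\le d/2)\le ne^{-d/16}$. The bound on $H$ follows from $h_{ij}\ge cA_{ij}$. The cut bound follows by testing the Laplacian on the centered indicator of $T$. ∎

*Proof of Lemma 6.2.* Fix $g\in\mathbb R^n$ and put $f=H^\dagger g$. Then $g^Tv=\sum_{i<j}a_{ij}(f_i-f_j)\xi_{ij}$. By Hoeffding's lemma,
$$\mathbb Ee^{g^Tv}\le e^{Cf^THf/L}=e^{Cg^TH^\dagger g/L}\le e^{C_0\sigma^2\|g\|^2}.\tag{10}$$
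As in [10], substitute $g=Z/(2\sigma\sqrt{C_0})$, where $Z$ is an independent standard Gaussian vector supported on $T$. Averaging over $Z$ gives
$$\mathbb E\exp\Big(\sum_{j\in T}\frac{v_j^2}{8C_0\sigma^2}\Big)\le\mathbb Ee^{\|Z\|^2/4}=2^{|T|/2}.$$
Markov's inequality proves the first claim.

Next, $Hv=b$ gives $v_i-z_i=\sum_j(h_{ij}/H_{ii})v_j$. The coefficient vector has squared norm at most $C/d$. By (10), $v_i-z_i$ is sub-Gaussian with variance proxy $C\sigma^2/d$, and a union bound proves the second claim.

The third claim is the classical negative dependence of tournament scores [11]. For $i\ne j$, the variables $z_i$ and $z_j$ are independent given $\xi_{ij}$. As a function of $\xi_{ij}$, the probability $\mathbb P(z_i\ge t\mid\xi_{ij})$ is nondecreasing, while $\mathbb P(z_j\ge t\mid\xi_{ij})$ is nonincreasing. So the two indicators have nonpositive covariance, and $\operatorname{Var}N\le\mathbb EN$. The case of $-z$ is symmetric. ∎
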